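\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theostar}{Theorem}
\numberwithin{equation}{section}

\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\art}{\Gamma^{\mathrm{Art}}}

\title{Subgroup growth of right-angled Artin groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a one-page proof of the theorem of Baik, Petri and Raimbault that a
  right-angled Artin group has $n^{(\alpha-1)n+o(n)}$ subgroups of index $n$,
  where $\alpha$ is the independence number of its graph. The proof is a direct
  count, and it yields their error term with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

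\subsection{Subgroup growth}

A finitely generated group $\Gamma$ has a finite number $s_n(\Gamma)$ of
subgroups of each index $n$. The theory of {\em subgroup growth}, for which we
refer to A.~Lubotzky and D.~Segal \cite{LS}, asks how this number behaves when
$n$ is large.

It is convenient to count actions on the set $[n]=\{1,\ldots,n\}$ instead of
subgroups. Write $h_n(\Gamma)$ for the number of {\em representations} of
$\Gamma$, meaning homomorphisms to the symmetric group $\sym_n$, and
$t_n(\Gamma)$ for the number of transitive ones. A transitive representation
amounts to a subgroup of index $n$ (the stabiliser of $1$) together with a
numbering of its other cosets by $2,\ldots,n$. Hence
\begin{equation} \label{eq_actions}
  s_n(\Gamma)=\frac{t_n(\Gamma)}{(n-1)!}\le\frac{h_n(\Gamma)}{(n-1)!}.
\end{equation}

\subsection{Artin groups}

Throughout, $\mathcal G$ is a simple graph with vertices $1,\ldots,r$, where
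$r\ge1$, and adjacency is denoted by $\sim$. Its {\em right-angled Artin group}
is
\[
  \art(\mathcal G)=\langle \sigma_1,\ldots,\sigma_r :
  \sigma_v\sigma_w=\sigma_w\sigma_v \text{ whenever } v\sim w\rangle .
\]
A set of vertices is {\em independent} if it spans no edge, and the
{\em independence number} $\alpha=\alpha(\mathcal G)$ is the size of a largest
independent set. Our purpose is to reprove the following result of H.~Baik,
B.~Petri and J.~Raimbault \cite[Theorem 1]{BPR}. Logarithms are natural.

\begin{theostar} \label{thm_main}
  The group $\Gamma=\art(\mathcal G)$ satisfies
  \begin{equation} \label{eq_limit}
    \lim_{n\to+\infty}\frac{\log s_n(\Gamma)}{n\log n}=\alpha-1 .
  \end{equation}
  More precisely, for every $n\ge16$ we have
  \begin{equation} \label{eq_bounds}
    (n!)^{\alpha-1}\le s_n(\Gamma)\le n\,(2e\log n)^{rn}\,(n!)^{\alpha-1}.
  \end{equation}
\end{theostar}

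In particular we recover the estimate
$s_n(\Gamma)\le C^{n\log\log n}(n!)^{\alpha-1}$ obtained in \cite{BPR}. That
paper also contains a conjecture and partial results on right-angled Coxeter
groups, which are not considered here.

\subsubsection{The lower bound} \label{sec_lower}

This is the easy half and, as in \cite{BPR}, it comes from a free quotient.
Take an independent set of $\alpha$ vertices. Send one of the corresponding
generators to an $n$-cycle, the other $\alpha-1$ to arbitrary permutations, and
all remaining generators to the identity. Every edge has an endpoint outside
the independent set, so the relations hold. This produces
$(n-1)!\,(n!)^{\alpha-1}$ transitive representations, and \eqref{eq_actions}
gives the first inequality in \eqref{eq_bounds}.

\subsubsection{The upper bound}

A representation can be described by writing $r$ numbers at each point of
$[n]$, one for each vertex. We show that it is nearly determined by a shorter
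{\em record}, in which the vertices used at any one point form an independent
set. There are at most $2^{rn}n^{\alpha n}$ records (Lemma \ref{lem_records})
and each is shared by at most $(\log n)^{rn}$ representations (Lemma
\ref{lem_fibres}). The record is written by going through the vertices in
decreasing order, and it is read in increasing order.

\subsubsection{Earlier work}

The only previous proof for arbitrary graphs that we know of is the original
one \cite[Section 4]{BPR}, which L.~Bartholdi, H.~H\"arer and T.~Schick
describe as ``rather complicated'' \cite[Section 9]{BHS}. It is an induction
over subgraphs. One chooses a vertex and cuts $[n]$ in two, according to
whether the orbits of the neighbouring generators have more than $\log n$
points. The two parts need not be invariant under $\Gamma$, so a comparison of
centralisers is applied, one generator at a time, to reduce to the case where
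they are. The parts are then estimated separately, using two different
subgraphs, bounds on the orders of centralisers and a sum over the possible
lists of orbit sizes. For bipartite graphs, \cite[Section 3]{BPR} gives a short
argument with a better error term, based on K\"onig's theorem.

We borrow from \cite{BPR} the threshold $\log n$ and the two reasons for it:
large orbits are few, and a permutation preserving a small orbit has few
possible values on it. The new ingredient is the marking rule of Section
\ref{sec_marking}, together with the record it produces. It does not require
any $\Gamma$-invariant decomposition, and so the reduction to the invariant
case and the induction over subgraphs both disappear. Since a single function
records the small orbits, the enumeration by orbit sizes is not needed either.

Three familiar ideas also appear. The marking rule is an instance of the greedy
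construction of the kernel of an acyclic directed graph, which goes back to
J.~von Neumann and O.~Morgenstern \cite{vNM}. Making free choices on an
independent set, with few choices left for its neighbours, is how one bounds
the number of copies of a fixed graph in a graph of bounded degeneracy (see for
instance \cite[Section 3]{GPSTZ} or \cite{Liu}). Finally, equation
\eqref{eq_one_point} below is the usual reason why the centraliser of a
transitive group acts freely \cite[Theorem 4.2A]{DM}. The proof does not rely
on any result from these references.

\subsection{Layout of the paper}

Section \ref{sec_example} illustrates the method on a star and may be skipped.
The upper bound is proved in Section \ref{sec_upper}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An example} \label{sec_example}

When $\mathcal G$ is a star with $d$ leaves, a representation consists of
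permutations $\pi_1,\ldots,\pi_d$ and a permutation $\tau$ commuting with all
of them. Let $X$ be the union of the orbits of
$H=\langle\pi_1,\ldots,\pi_d\rangle$ that have at most $\log n$ points. At a
point $x\in X$ we write down the single number $\tau(\min Hx)$, and at a point
$x\notin X$ we write down $\pi_1(x),\ldots,\pi_d(x)$. Thus each point uses
either the centre of the star or its leaves, but never both.

Two points of $X$ carry the same number exactly when they lie in the same
orbit. So we can read off the orbits in $X$, which leaves at most $\log n$
candidates for each missing value $\pi_i(x)$. Once the $\pi_i$ are known,
$\tau$ is determined by its values at the least points of the orbits. Inside
$X$ these were written down. Outside $X$ there are at most $n/\log n$ orbits,
and hence at most $n^{n/\log n}=e^n$ possibilities altogether.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

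\section{Upper bound for the subgroup growth of Artin groups} \label{sec_upper}

In view of \eqref{eq_actions}, what we need is the following estimate.

\begin{prp} \label{prp_upper}
  If $\Gamma=\art(\mathcal G)$ and $n\ge16$ then
  \[
    h_n(\Gamma)\le(2\log n)^{rn}\,n^{\alpha n}.
  \]
\end{prp}

Put $K=\log n$, and note that $K\ge e$ because $n\ge16$. A subset of $[n]$ is
called {\em small} if it has at most $K$ elements, and {\em large} otherwise.

\subsection{Marking orbits} \label{sec_marking}

Consider a representation, and let $\pi_v\in\sym_n$ be the image of $\sigma_v$.
Then $\pi_v$ commutes with the group
\[
  H_v=\langle \pi_w : w<v,\ w\sim v\rangle
\]
(which is trivial if there is no such $w$). We define subsets
$X_r,X_{r-1},\ldots,X_1$ of $[n]$, in this order, by the following rule:
\begin{quote}
  $X_v$ is the union of those small $H_v$-orbits which are disjoint from $X_u$
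  for every neighbour $u>v$ of $v$.
\end{quote}
The {\em record} of the representation is the list of the sets $X_v$ and of the
functions
\[
  f_v:X_v\to[n],\qquad f_v(x)=\pi_v(\min H_vx).
\]
As $\pi_v$ is injective, the nonempty fibres of $f_v$ are exactly the
$H_v$-orbits contained in $X_v$. These orbits are therefore determined by the
record.

\subsection{Counting records}

\begin{lem} \label{lem_records}
  There are at most $(2^rn^{\alpha})^n$ records.
\end{lem}

\begin{proof}
  By construction $X_u\cap X_v=\emptyset$ whenever $u\sim v$. So for each
  $x\in[n]$ the set $I_x=\{v : x\in X_v\}$ is independent. There are at most
  $2^r$ possibilities for $I_x$, and then at most $n^\alpha$ for the values
  $(f_v(x))_{v\in I_x}$. These data, taken over all $x\in[n]$, determine the
  record.
\end{proof}

\subsection{Counting representations with a given record}

\begin{lem} \label{lem_fibres}
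  At most $K^{rn}$ representations have the same record.
\end{lem}

\begin{proof}
  We fix a record and choose $\pi_1,\ldots,\pi_r$ in this order. It suffices to
  show that there are at most $K^n$ possibilities for $\pi_v$ once
  $\pi_1,\ldots,\pi_{v-1}$ have been chosen. At that stage the group $H_v$ is
  known. Let $O$ be one of its orbits. Since
  \begin{equation} \label{eq_one_point}
    \pi_v(hx)=h\,\pi_v(x)\qquad\text{for } h\in H_v,\ x\in O,
  \end{equation}
  the restriction $\pi_v|_O$ is determined by its value at any one point. We
  distinguish three cases.
  \begin{enumerate}
  \item {\em $O$ is large.} Then $\pi_v|_O$ has at most
    $n=e^K\le K^{\card O}$ possibilities.

  \item {\em $O$ is contained in $X_v$.} Then $\pi_v(\min O)=f_v(\min O)$ is
    given by the record, so $\pi_v|_O$ is determined.

  \item {\em $O$ is small and not contained in $X_v$.} By the marking rule, $O$
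    meets $X_u$ for some neighbour $u>v$ of $v$. Fix such a $u$ and a point
    $x\in O\cap X_u$. Now $\pi_v$ is one of the generators of $H_u$, so
    \[
      \pi_v(x)\in H_ux=f_u^{-1}(f_u(x)).
    \]
    This set is small and is given by the record. Hence $\pi_v|_O$ has at most
    $K$ possibilities.
  \end{enumerate}
  In every case there are at most $K^{\card O}$ possibilities for $\pi_v|_O$.
  The orbits partition $[n]$, so there are at most $K^n$ for $\pi_v$.
\end{proof}

\subsection{Conclusion}

Multiplying the bounds of Lemmas \ref{lem_records} and \ref{lem_fibres} proves
Proposition \ref{prp_upper}. Using \eqref{eq_actions} and the inequalities
$n^n\le e^n\,n!$ and $\alpha\le r$, we deduce that
\[
  s_n(\Gamma)\le\frac{(2\log n)^{rn}\,n^{\alpha n}}{(n-1)!}
  \le n\,(2e\log n)^{rn}\,(n!)^{\alpha-1}.
\]
Together with Section \ref{sec_lower} this establishes \eqref{eq_bounds}. Since
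$\log n!=n\log n+O(n)$, it follows that
\[
  \log s_n(\Gamma)=(\alpha-1)\,n\log n+O(rn\log\log n),
\]
which gives \eqref{eq_limit} and completes the proof of Theorem
\ref{thm_main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{9}

\bibitem{BPR}
H.~Baik, B.~Petri and J.~Raimbault,
\emph{Subgroup growth of right-angled Artin and Coxeter groups},
arXiv:1805.03893 (2018).

\bibitem{BHS}
L.~Bartholdi, H.~H\"arer and T.~Schick,
\emph{Right angled Artin groups and partial commutation, old and new},
arXiv:1904.12151 (2019).

\bibitem{DM}
J.~D.~Dixon and B.~Mortimer,
\emph{Permutation groups},
Graduate Texts in Mathematics, vol.~163, Springer, 1996.

\bibitem{GPSTZ}
E.~Gy\H{o}ri, A.~Paulos, N.~Salia, C.~Tompkins and O.~Zamora,
\emph{Generalized planar Tur\'an numbers},
arXiv:2002.04579 (2020).

\bibitem{Liu}
C.-H.~Liu,
\emph{Homomorphism counts in robustly sparse graphs},
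arXiv:2107.00874 (2021).

\bibitem{LS}
A.~Lubotzky and D.~Segal,
\emph{Subgroup growth},
Progress in Mathematics, vol.~212, Birkh\"auser, 2003.

\bibitem{vNM}
J.~von Neumann and O.~Morgenstern,
\emph{Theory of games and economic behavior},
Princeton University Press, 1944.

\end{thebibliography}

\end{document}
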